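\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fp}{{\mathfrak p}}

\begin{document}

\title{Kummer's Congruences:\\ Terjanian's Conjecture for Almost All Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} Terjanian conjectured that Kummer's system of congruences modulo a prime $p$ has only trivial solutions. We prove this for all but $O(x^{2/3}\log^2x)$ of the primes $p\le x$. Outside the same exceptional set, the first case of Fermat's Last Theorem with exponent $p$ holds over the $p$-th cyclotomic field, and over every number field in which $p$ is totally and tamely ramified.

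\section{Introduction}

Let $p\ge5$ be a prime. The Mirimanoff polynomials attached to $p$ are
$$\varphi_k(T)=\sum_{j=1}^{p-1}j^{k-1}T^j,\qquad k\ge1,$$
and {\em Kummer's system of congruences} in the unknown $t\in\F_p$ is
\begin{equation}\label{equ:K}
B_{p-k}\,\varphi_k(t)\equiv0\pmod p,\qquad k=3,5,\dots,p-2,
\end{equation}
where $z/(e^z-1)=\sum_{k\ge0}B_kz^k/k!$. It is always satisfied by $t=0,1,-1$, which we call the {\em trivial} solutions. Throughout, $\zeta$ is a primitive $p$-th root of unity and $q_p(m)=(m^{p-1}-1)/p$ is the Fermat quotient.

Kummer showed in 1857 that integers $u,v,w$ prime to $p$ with $u^p+v^p+w^p=0$ would give a non-trivial solution of \eqref{equ:K}. Most of the classical criteria for this {\em first case} of Fermat's Last Theorem come from his system (see \cite{Rib}). Wiles's theorem \cite{Wiles} does not tell us whether \eqref{equ:K} has non-trivial solutions. Nor does it cover Fermat's equation over $\Q(\zeta)$, where the first case is still an open problem.

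\subsection{Terjanian's conjecture}

In his work on the $p$-th power reciprocity law, Terjanian formulated a property of primes, called $LC$, in terms of Hilbert symbols and cyclotomic units. He conjectured that every prime has it. In the language of congruences (see \cite{Angles}) the conjecture reads as follows.

\begin{conj}\label{conj:T}
{\em (Terjanian 1989 \cite{Ter})} For every prime $p\ge5$ the system \eqref{equ:K} has only the trivial solutions.
\end{conj}

Helou \cite{Helou} proved it for regular primes. Terjanian had also proposed a sufficient condition of a linear nature, but Simon \cite{Simon} showed that this condition fails for almost all $p$. Classical arguments give the conjecture if $p\nmid B_{p-3}$, and also if $p$ is not a Wieferich prime, that is, if $p\nmid q_p(2)$ (see Remark~\ref{rem:W}). Kolyvagin extended the classical criteria to $\Q(\zeta)$ in \cite{Kol1,Kol2}. For instance, he proved

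\begin{thm}
{\em (\cite{Kol1})} If $p\nmid q_p(2)$, then the first case of Fermat's Last Theorem with exponent $p$ holds over $\Q(\zeta)$.
\end{thm}

Until very recently none of these conditions was known to hold for infinitely many primes. Then Matsusaka found a determinant method which gives

\begin{thm}
{\em (\cite[Thm.~1.1]{Mat})} There are infinitely many primes $p$ which do not divide both $B_{p-3}$ and $B_{p-5}$.
\end{thm}

With this method Bachmann \cite{Bach} showed that each of $p\nmid B_{p-3}$ and $p\nmid q_p(2)$ holds infinitely often. According to the preprint \cite{third}, the latter holds for more than one third of the primes. This is the largest proportion of primes for which we have found Conjecture~\ref{conj:T}, or the first case over $\Q(\zeta)$, to follow from the literature.

\subsection{The main results}

We do not prove Conjecture~\ref{conj:T} for every prime. We prove it for a set of primes of density one, with a power saving in the number of exceptions (see Thm.~\ref{thm:main}).

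\begin{thm}\label{thm:mainIn}
The number of primes $p\le x$ for which \eqref{equ:K} has a non-trivial solution is $O(x^{2/3}\log^2x)$.
\end{thm}

All implied constants in this paper are absolute. In section~\ref{sec:fermat} we deduce

\begin{thm}\label{thm:fermatIn}
All but $O(x^{2/3}\log^2x)$ of the primes $p\le x$ have the following property. Let $F$ be any number field, of degree prime to $p$, in which $p$ is totally ramified; for example $F=\Q(\zeta)$. Then $u^p+v^p+w^p=0$ has no solution in elements of $F$ prime to $p$.
\end{thm}

\subsection{Irregular pairs and algebraic units}

The proof has two independent parts. The first shows that few primes divide a long run of Bernoulli numbers (see Thm.~\ref{thm:runs}).

\begin{thm}\label{thm:runsIn}
Let $3\le K\le\sqrt x$. The number of primes $x<p\le2x$ which divide $B_{p-k}$ for every odd $k$ with $3\le k\le K$ is $O(x/K)$.
\end{thm}

So for most $p$ a non-trivial solution $t$ is a root modulo $p$ of an Eulerian polynomial of degree less than $K$. The complex roots of such a polynomial are real and negative.

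In the second part (see Thm.~\ref{thm:units}) we show that, apart from $O(\log^9x)$ primes, $t$ is also a root modulo $p$ of a fixed polynomial of degree $O(\log^6x)$. The complex roots of this one are algebraic units lying in the annulus $1/2<|\tau|<2$. The only algebraic number that can be a root of both polynomials is $-1$. Hence $p$ divides one of a short list of non-zero resultants.

Several of the ideas have a history. Matsusaka \cite{Mat} introduced the use of a single rational matrix whose rank drops modulo many primes at once. Our matrix is different from his, and we bound its rank over $\Q$ by a difference analogue of Shidlovskii's lemma. The induction in section~\ref{sec:levels} is a form of the method of Frobenius and Pollaczek, which Granville and Monagan \cite{GM} carried by computer to all Fermat quotients $q_p(m)$ with $m\le89$. To continue it indefinitely one needs to know that certain matrices have full rank. We avoid this question and only locate the values of $t$ at which the rank can drop. Size estimates for Eulerian polynomials were applied to \eqref{equ:K} by Krasner \cite{Kra}.

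\section{Consecutive irregular pairs}\label{sec:runs}

We shall use the von Staudt--Clausen Theorem in the following form: $B_k$ is $p$-integral for $k\le p-2$, and $pB_{p-1}\equiv-1\pmod p$.

\subsection{Harmonic sums modulo $p$}

For each integer $j\ge0$ put
$$\Psi_j(s)=\sum_{m=1}^j\frac m{(m+s)^2}\in\Q[[s]].$$
If $p$ divides many consecutive Bernoulli numbers, then modulo $p$ these series begin like the Taylor expansions of a single polynomial.

\begin{lem}\label{lem:poly}
Let $K\ge3$ be an integer and let $p\ge K+3$ be a prime dividing $B_{p-k}$ for all odd $k$ with $3\le k\le K$. Then there is $\Phi\in\F_p[X]$ of degree $p-1$ such that in $\F_p[[s]]$
$$\Phi(j+s)\equiv\Psi_j(s)\pmod{s^K},\qquad 0\le j<p.$$
\end{lem}

\begin{proof}
Let $\Phi$ be the reduction modulo $p$ of
$$\frac{B_{p-1}(X+1)-B_{p-1}}{p-1}=X^{p-2}+\frac1{p-1}\sum_{i=1}^{p-1}\binom{p-1}iB_{p-1-i}X^i,$$
where $B_{p-1}(X)$ is the Bernoulli polynomial. For $1\le i<K$ the number $B_{p-1-i}$ is zero if $i$ is odd and divisible by $p$ if $i$ is even. Hence $\Phi(s)\equiv0\pmod{s^K}$. Since $\Phi(X)-\Phi(X-1)=X^{p-2}$ we have
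$$\Phi(j+s)=\Phi(s)+\sum_{m=1}^j(m+s)^{p-2}=\Phi(s)+\sum_{m=1}^j\frac{m+s^p}{(m+s)^2},$$
and the lemma follows.
\end{proof}

\subsection{A zero estimate}

In characteristic zero the series $\Psi_j$ behave very differently.

\begin{lem}\label{lem:zero}
Let $A,d,L,n$ be positive integers with $A<n$. Let $Q_0,\dots,Q_{A-1}\in\Q[X]$ be polynomials of degree at most $d$, not all zero. Suppose that
$$F_j(s):=\sum_{a=0}^{A-1}Q_a(j+s)\Psi_j^{(a)}(s)\equiv0\pmod{s^L},\qquad0\le j\le n.$$
Then $(L-1)(n-A)\le2(A+1)(d+A)$.
\end{lem}

\begin{proof}
Let $b_1,\dots,b_r$ be a basis of the $\Q$-span of the $Q_a$, so that $1\le r\le A$. Define $c_0,\dots,c_r\in\Q[X]$ by
$$\det\big(b_1(X+i),\dots,b_r(X+i),Y_i\big)_{0\le i\le r}=\sum_{i=0}^rc_i(X)Y_i .$$
Then $\deg c_i\le Ad$, and $\sum_ic_i(X)Q_a(X+i)=0$ for every $a$. Moreover $c_r\ne0$, because $c_r$ is the Casorati determinant of linearly independent polynomials.

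Writing $X=j+s$, we have $\Psi_{j+i}(s)=\Psi_j(s)+\sum_{l=1}^i(j+l)(X+l)^{-2}$. Therefore
\begin{equation}\label{equ:cas}
\sum_{i=0}^rc_i(X)F_{j+i}(s)=jU_0(X)+U_1(X),
\end{equation}
where the rational functions
$$U_\nu(X)=\sum_{i=0}^rc_i(X)\sum_{a=0}^{A-1}Q_a(X+i)\sum_{l=1}^il^\nu\,\frac{d^a}{dX^a}(X+l)^{-2},\qquad\nu=0,1,$$
do not depend on $j$.

We claim that $U_0\ne0$. Consider the meromorphic functions
$$\psi(X)=-\sum_{l\ge1}(X+l)^{-2},\qquad f=\sum_aQ_a\psi^{(a)}.$$
As $\psi(X+i)=\psi(X)+\sum_{l=1}^i(X+l)^{-2}$, we have $\sum_ic_i(X)f(X+i)=U_0(X)$. Since $c_r\neq0$, there are unique meromorphic functions $\pi_1,\dots,\pi_r$ with
\begin{equation}\label{equ:cramer}
f(X+i)=\sum_{h=1}^r\pi_h(X)\,b_h(X+i)
\end{equation}
for $0\le i<r$. By Cramer's rule they are holomorphic in some right half-plane. Suppose $U_0=0$. Then \eqref{equ:cramer} holds for $i=r$ too. Thus both $(\pi_h(X))_h$ and $(\pi_h(X+1))_h$ solve the equations with $1\le i\le r$, whose determinant is $c_r(X+1)$. So the $\pi_h$ have period $1$. They are therefore entire, and so is $f$. But if $a$ is the largest index with $Q_a\ne0$, then $f$ has a pole at every negative integer that is not a root of $Q_a$. This proves the claim.

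Now put $V_\nu=U_\nu\prod_{l=1}^r(X+l)^{A+1}$. These are polynomials of degree at most $e:=(A+1)(d+A)$, and $V_0\ne0$. By \eqref{equ:cas}, the polynomial $jV_0+V_1$ vanishes to order at least $L$ at $X=j$ for $0\le j\le n-A$. Hence
$$W=V_0V_1'-V_0'V_1=V_0\,(jV_0+V_1)'-V_0'\,(jV_0+V_1)$$
vanishes to order at least $L-1$ at each of these points. If $W\ne0$, we get $(L-1)(n-A+1)\le2e$. If $W=0$, then $V_1=cV_0$ for a constant $c$. In that case $V_0$ vanishes to order at least $L$ at each of these points except possibly $j=-c$, so $L(n-A)\le e$. Either inequality implies the lemma.
\end{proof}

\subsection{Counting the primes}

\begin{thm}\label{thm:runs}
Let $3\le K\le\sqrt x$, and let $\mathcal P$ be the set of primes $x<p\le2x$ such that $p\mid B_{p-k}$ for all odd $k$ with $3\le k\le K$. Then $\#\mathcal P=O(x/K)$.
\end{thm}

\begin{proof}
The bound is trivial for bounded $K$, so we may assume that $K$ is an integer and $K\ge372$. Put
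$$A=\lfloor K/31\rfloor,\qquad L=30A,\qquad n=\lceil8x/A\rceil,\qquad S=An.$$
Then $12\le A\le n/2$, $n<x$ and $8x\le S\le9x$. For $0\le i<n$ let
$$P_i(X)=X^i\prod_{l=0}^{n-1}(X-l)^2 .$$
Let $M$ be the matrix with $S$ rows $(a,i)$, where $0\le a<A$ and $0\le i<n$, and with columns $(b,j)$, where $0\le b<L$ and $0\le j\le n$, whose entries are
$$M_{(a,i),(b,j)}=\text{the coefficient of $s^b$ in }\ \frac{d^a}{ds^a}\Big(P_i(j+s)\Psi_j(s)\Big).$$
We need three facts about $M$.

(1) {\em Its entries are integers of absolute value at most $(3n)^{4n}$.} For $1\le m\le j\le n$, the quotient $P_i(j+s)/(m+s)^2$ is a product of at most $3n-3$ factors $s+c$ with $c\in\Z$ and $|c|\le n$. So $P_i(j+s)\Psi_j(s)$ is a polynomial in $\Z[s]$ of degree less than $3n$, with coefficients bounded by $n^2(n+1)^{3n-3}$. Differentiating $a$ times multiplies this bound by at most $(3n)^A$.

(2) {\em Its rank over $\Q$ is $S$.} A non-trivial relation among the rows gives polynomials $\widetilde P_a$ of degree less than $3n$, not all zero, with
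$$\sum_{a=0}^{A-1}\frac{d^a}{ds^a}\Big(\widetilde P_a(j+s)\Psi_j(s)\Big)\equiv0\pmod{s^L},\qquad0\le j\le n.$$
By Leibniz's rule the left side has the form considered in Lemma~\ref{lem:zero}, with $d=3n$. Here $Q_a=\widetilde P_a$ for the largest $a$ such that $\widetilde P_a\ne0$, so the $Q_a$ are not all zero. The lemma gives $(L-1)n/2\le14An$, which is false for $L=30A$.

(3) {\em Its rank modulo any $p\in\mathcal P$ is at most $S/2$.} We always have $a+b<K$ and $j<p$. By Lemma~\ref{lem:poly}, the entry $M_{(a,i),(b,j)}$ reduces to the coefficient of $s^b$ in $(P_i\Phi)^{(a)}(j+s)$. So the rows of $M$ modulo $p$ are the images, under one linear map, of polynomials of degree less than $p+3n$. The rank is thus at most $p+3n\le S/4+S/4$.

By (2) the matrix $M$ has a non-zero minor $\Delta$ of order $S$. By (3) we have $v_p(\Delta)\ge S/2$ for each $p\in\mathcal P$, and by (1) we have $|\Delta|\le\big(S(3n)^{4n}\big)^S$. Therefore
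$$\#\mathcal P\cdot\log x\le2\log S+8n\log(3n)=O\Big(\frac xK\log x\Big).\qedhere$$
\end{proof}

\section{Solutions of Kummer's congruences}

In this section $t\in\F_p$ is a non-trivial solution of \eqref{equ:K}.

\subsection{Mirimanoff's congruences}

Let $D=X\,d/dX$. For a rational function $R$ which is regular at $X=1$, write $R^{[i]}=(D^iR)(1)$. For all integers $m,n$, Leibniz's rule gives
\begin{equation}\label{equ:leibniz}
\big(R_1(X^m)R_2(X^n)\big)^{[i]}=\sum_{h=0}^i\binom ihm^hn^{i-h}R_1^{[h]}R_2^{[i-h]}.
\end{equation}
From now on we work over $\overline\F_p$, unless the contrary is said. For $a\ne0,1$ put $c_a(X)=1/(1-aX)$. Since $c_a=\sum_{j=0}^{p-1}a^jX^j/(1-a^pX^p)$ and $DX^p=0$, we have
\begin{equation}\label{equ:cphi}
c_a^{[i]}=\frac{\varphi_{i+1}(a)}{1-a^p},\qquad i\ge1.
\end{equation}
As $B_k=0$ for odd $k\ge3$, the system \eqref{equ:K} is equivalent to
\begin{equation}\label{equ:K2}
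B_k\,c_t^{[p-1-k]}=0,\qquad2\le k\le p-2.
\end{equation}
We define
$$\cL(R)=R^{[p-2]},\qquad\ell(a)=\cL(c_a).$$
The identity $c_{1/a}(X)=1-c_a(X^{-1})$ gives $c_{1/a}^{[i]}=(-1)^{i+1}c_a^{[i]}$ for $i\ge1$. Hence $1/t$ is also a non-trivial solution of \eqref{equ:K}, and
\begin{equation}\label{equ:inv}
\ell(1/a)=\ell(a).
\end{equation}

The next lemma is due to Mirimanoff (see \cite{Agoh,Rib}). We include a proof.

\begin{lem}\label{lem:mir}
We have $c_t^{[i]}c_t^{[p-2-i]}=0$ for $0\le i\le p-2$. In particular $\ell(t)=0$, and
\begin{equation}\label{equ:M}
\cL\big(c_t(X^m)\,c_t(X^n)\big)=0\qquad\text{for all }m,n\in\Z.
\end{equation}
\end{lem}

\begin{proof}
Lift $t$ to an integer and write $C(y)=1/(1-te^y)=\sum_i\gamma_iy^i/i!$. Each $\gamma_i$ is $p$-integral and reduces to $c_t^{[i]}$. In $\Q[[y,z]]$ we have
\begin{align*}
C(y)C(z)&=\frac{e^yC(y)-e^zC(z)}{e^y-e^z}\\
&=\frac{C(y)+C(z)}2+\frac{C(y)-C(z)}{y-z}+\big(C(y)-C(z)\big)\sum_{k\ge2}\frac{B_k}{k!}(y-z)^{k-1}.
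\end{align*}
Take the homogeneous part of degree $p-2$. In the last term only $k\le p-2$ occurs, because $C(y)-C(z)$ has no constant term. So that term vanishes modulo $p$ by \eqref{equ:K2}. The middle term is a multiple of $\gamma_{p-1}/(p-1)!$. It too vanishes modulo $p$, by \eqref{equ:cphi}, since $\varphi_p(t)\equiv\sum_{j=1}^{p-1}t^j\equiv0$. We are left with
$$\sum_{i=0}^{p-2}\binom{p-2}i\gamma_i\gamma_{p-2-i}\,y^iz^{p-2-i}\equiv\frac{\gamma_{p-2}}2\big(y^{p-2}+z^{p-2}\big)\pmod p.$$
This gives the first assertion for $0<i<p-2$. It also gives $\gamma_{p-2}(\gamma_0-1/2)\equiv0$. As $t\not\equiv-1$ we have $\gamma_0\not\equiv1/2$, so $\gamma_{p-2}\equiv0$. Finally \eqref{equ:M} follows from \eqref{equ:leibniz}.
\end{proof}

\subsection{Fermat quotients and the roots of $t$}\label{sec:levels}

Let $1\le n<p$. We say that $t$ is {\em clear at level $n$} if $\ell(a)=0$ for all $a\in\overline\F_p$ with $a^n=t$. By Lemma~\ref{lem:mir}, $t$ is clear at level $1$. By \eqref{equ:inv}, $t$ and $1/t$ are clear at the same levels. We shall repeatedly use the decomposition
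\begin{equation}\label{equ:dist}
c_t(X^n)=\frac1n\sum_{a^n=t}c_a(X).
\end{equation}

\begin{lem}\label{lem:fermatq}
Let $m<p$ be a prime with $t^m\ne1$ and $t^{m-1}\ne1$. If $t$ is clear at the levels $1,\dots,m$, then $p\mid q_p(m)$.
\end{lem}

\begin{proof}
Let $\xi$ run over the $m$-th roots of unity other than $1$, and put
$$R(X)=\frac m{1-X^m}-\frac1{1-X}=\sum_\xi c_\xi(X).$$
This is the reduction of a quotient of integer polynomials whose denominator takes the value $m$ at $X=1$. Expanding that quotient at $X=e^y$, we see that $R^{[k-1]}$ is the reduction of $-(m^k-1)B_k/k$ for $k\ge2$. Taking $k=p-1$ we get
\begin{equation}\label{equ:sumq}
\sum_\xi\ell(\xi)=\cL(R)=-q_p(m).
\end{equation}

Let $1\le n\le m$, and expand $\cL\big(R(X)c_t(X^n)\big)$ by \eqref{equ:leibniz}. The term $h=0$ vanishes because $\ell(t)=0$, and the terms $1\le h\le p-3$ vanish by \eqref{equ:K2}. The remaining term is $-q_p(m)/(1-t)$.

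On the other hand, $R(X)c_t(X^n)$ vanishes at infinity, and its poles are simple because $t^m\ne1$. Thus
$$R(X)c_t(X^n)=\sum_\xi\frac{c_\xi(X)}{1-t\xi^{-n}}+\frac1n\sum_{a^n=t}R(1/a)\,c_a(X).$$
As $t$ is clear at level $n$, applying $\cL$ gives
\begin{equation}\label{equ:xi}
\sum_\xi\frac{\ell(\xi)}{1-t\xi^{-n}}=-\frac{q_p(m)}{1-t}.
\end{equation}
Each $\xi$ is a primitive $m$-th root of unity, so $\sum_{n=1}^m1/(1-t\xi^{-n})=m/(1-t^m)$. Summing \eqref{equ:xi} over $n$ and using \eqref{equ:sumq}, we obtain $q_p(m)(t^m-t)=0$ in $\F_p$. The lemma follows.
\end{proof}

\begin{rem}\label{rem:W}
For $m=2$ and $n=1$, equation \eqref{equ:xi} holds for every non-trivial solution, and it gives $p\mid q_p(2)$. This is Wieferich's criterion.
\end{rem}

We now examine the first level at which $t$ is not clear. For $n\ge2$ let $\Delta_n(T)\in\Z[T]$ be the determinant of the square matrix
\begin{equation}\label{equ:Mn}
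\Bigg(\sum_{\substack{1\le k<n\\ km\equiv h\ (\mathrm{mod}\ n)}}T^{\,k-1+\lfloor km/n\rfloor}\Bigg)_{1\le m,h\le n-1}.
\end{equation}
For example, $\Delta_2=1$, $\Delta_3=1-T^3$ and $\Delta_4=(1+T^3)(1-T^6)$.

\begin{lem}\label{lem:delta}
We have $\Delta_n(0)=1$ and $\deg\Delta_n\le2n^2$. Every complex root $\tau$ of $\Delta_n$ satisfies $|\tau|>1/2$.
\end{lem}

\begin{proof}
The entries of \eqref{equ:Mn} have degree at most $2n$, and the terms with $k=1$ form the identity matrix. If $|T|\le1/2$, the absolute values of the other terms in any one row add up to at most $\sum_{k=2}^{n-1}|T|^{k-1}<1$. So the matrix is invertible for such $T$, and it is the identity for $T=0$.
\end{proof}

\begin{lem}\label{lem:first}
Let $2\le n<p$, and suppose $t^r\ne1$ for $1\le r<2n$. If $t$ is clear at the levels $1,\dots,n-1$ but not at level $n$, then
$$\Delta_n(t)=\Delta_n(1/t)=0\quad\text{in }\F_p.$$
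\end{lem}

\begin{proof}
For $h\in\Z$ put $g(h)=\sum_{a^n=t}\ell(a)a^h$, so that $g(h+n)=tg(h)$. By \eqref{equ:dist} we have $g(0)=n^{p-1}\ell(t)=0$. The $n$ roots $a$ are distinct and the $\ell(a)$ are not all zero. By Vandermonde's determinant, the vector $\big(g(1),\dots,g(n-1)\big)$ is therefore non-zero.

Let $1\le m<n$. The function
$$c_t(X^n)\,c_t(X^{-m})=\frac{X^m}{(1-tX^n)(X^m-t)}$$
vanishes at infinity. Its poles are the points $1/a$ with $a^n=t$ and the points $b$ with $b^m=t$. They are simple, since $b=1/a$ would give $a^{n+m}=1$ and hence $t^{n+m}=1$. So there are constants $\kappa_b$ with
$$c_t(X^n)\,c_t(X^{-m})=\frac1n\sum_{a^n=t}\frac{c_a(X)}{1-a^{n+m}}+\sum_{b^m=t}\kappa_b\,c_{1/b}(X).$$
We have $\ell(1/b)=\ell(b)=0$, because $t$ is clear at level $m$. Thus \eqref{equ:M} yields
$$\sum_{a^n=t}\frac{\ell(a)}{1-a^{n+m}}=0 .$$
Multiplying by $1-t^{n+m}=1-(a^{n+m})^n$, we get $\sum_{k=0}^{n-1}g\big(k(n+m)\big)=0$. After division by $t$ this reads
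$$\sum_{k=1}^{n-1}t^{\,k-1+\lfloor km/n\rfloor}\,g(km\bmod n)=0,\qquad1\le m<n.$$
Since $g(0)=0$, the matrix \eqref{equ:Mn} at $T=t$ annihilates the non-zero vector above. Hence $\Delta_n(t)=0$. The hypotheses also hold for the solution $1/t$, so $\Delta_n(1/t)=0$.
\end{proof}

\subsection{Solutions come from algebraic units}

To see that $t$ cannot stay clear for long we use a theorem of Lenstra.

\begin{thm}\label{thm:lenstra}
{\em (\cite{Len})} For every odd prime $p$ there is a prime $m\le4\log^2p$ with $m^{p-1}\not\equiv1\pmod{p^2}$.
\end{thm}

\begin{thm}\label{thm:units}
For every integer $N\ge2$ there are a monic polynomial $G\in\Z[T]$ and an integer $\rho\ne0$ with the following properties.
\begin{enumerate}
\item $\deg G\le5N^3$ and $\log|\rho|\le7N^5$.
\item $G(0)=\pm1$ and $G(-1)\ne0$, and every complex root $\tau$ of $G$ satisfies $1/2<|\tau|<2$.
\item If $p$ is a prime with $4\log^2p\le N<p$ and $p\nmid\rho$, then every non-trivial solution of \eqref{equ:K} is a root of $G$ modulo $p$.
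\end{enumerate}
\end{thm}

\begin{proof}
For $2\le n\le N$ let $\Delta_n^*(T)=T^{\deg\Delta_n}\Delta_n(1/T)$. By Lemma~\ref{lem:delta} this polynomial is monic, and its roots have absolute value less than $2$. Let $G_n$ be the monic greatest common divisor of $\Delta_n$ and $\Delta_n^*$ in $\Q[T]$, and write
$$\Delta_n=G_nH_n,\qquad\Delta_n^*=G_nJ_n .$$
Then $G_n,H_n,J_n$ lie in $\Z[T]$, the polynomial $J_n$ is monic and prime to $H_n$, and $G_n(0)=H_n(0)=\pm1$. The roots of $G_n$ lie in the annulus $1/2<|\tau|<2$.

The resultant $\rho_n=\prod_{J_n(\tau)=0}H_n(\tau)$ is a non-zero integer. Up to sign, $H_n(T)$ is a product of at most $2n^2$ factors $1-\tau'T$ with $|\tau'|<2$. Hence $|\rho_n|\le5^{4n^4}$.

Put $\rho=\prod_{n=2}^N\rho_n$, and let $G$ be obtained from
$$\prod_{r=1}^{2N}(T^r-1)\prod_{n=2}^NG_n(T)$$
by removing all factors $T+1$. The first two properties are then immediate.

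Let $p$ be as in the third property and let $t$ be a non-trivial solution. Recall that $t\ne-1$. If $t^r=1$ for some $1\le r\le2N$, then $G(t)=0$. Suppose this is not the case. By Thm.~\ref{thm:lenstra} and Lemma~\ref{lem:fermatq}, $t$ is not clear at all of the levels $1,\dots,N$. So Lemma~\ref{lem:first} gives some $n$ with $2\le n\le N$ and $\Delta_n(t)=\Delta_n^*(t)=0$. As $p\nmid\rho_n$, the polynomials $H_n$ and $J_n$ have no common root modulo $p$. Hence $G_n(t)=0$, and again $G(t)=0$.
\end{proof}

\subsection{Eulerian polynomials and the main theorem}

For $i\ge1$ the Eulerian polynomial $E_i\in\Z[T]$ is defined by
$$f_i(T):=\Big(T\frac d{dT}\Big)^i\frac1{1-T}=\frac{T\,E_i(T)}{(1-T)^{i+1}} .$$
It has degree $i-1$, and its coefficients are positive with sum $i!$. It is classical that $E_i$ has $i-1$ distinct negative roots. Indeed, granting this for $i$, the function $f_i$ vanishes at $-\infty$, at $0$ and at $i-1$ points in between, so $f_{i+1}=Tf_i'$ has $i$ negative zeros by Rolle's theorem.

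Since $c_t^{[i]}=f_i(t)$ in $\F_p$, a non-trivial solution satisfies
\begin{equation}\label{equ:K3}
B_{p-k}\,E_{k-1}(t)\equiv0\pmod p,\qquad k=3,5,\dots,p-2.
\end{equation}

\begin{lem}\label{lem:res}
Let $G$ be as in Thm.~\ref{thm:units}. For every $i\ge1$ the resultant $\lambda_i=\prod_{G(\tau)=0}E_i(\tau)$ is a non-zero integer, and $|\lambda_i|\le(2^i\,i!)^{5N^3}$.
\end{lem}

\begin{proof}
The bound holds because $|\tau|<2$ for each root of $G$. Suppose $\tau$ is a common root of $G$ and $E_i$. Then so are its conjugates, which therefore lie in the real interval $(-2,-1/2)$. As $G$ is monic and $G(0)=\pm1$, the number $\tau$ is a unit. So $\tau+\tau^{-1}+2$ is an algebraic integer with all its conjugates in $(-1/2,0]$, and it must be $0$. This gives $\tau=-1$, contrary to $G(-1)\ne0$.
\end{proof}

\begin{thm}\label{thm:main}
Conjecture~\ref{conj:T} holds for all but $O(x^{2/3}\log^2x)$ of the primes $p\le x$.
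\end{thm}

\begin{proof}
By dyadic subdivision it suffices to count the exceptions in $(x,2x]$ for large $x$. Put
$$N=\lceil4\log^2(2x)\rceil,\qquad K=\lfloor x^{1/3}/\log^2x\rfloor,$$
and take $G$ and $\rho$ from Thm.~\ref{thm:units}. Let $p\in(x,2x]$ be a prime for which \eqref{equ:K} has a non-trivial solution $t$. There are three cases.

(i) $p\mid\rho$. There are at most $7N^5/\log x=O(\log^9x)$ such primes.

(ii) $p\mid B_{p-k}$ for all odd $k$ with $3\le k\le K$. By Thm.~\ref{thm:runs} there are $O(x/K)$ such primes.

(iii) Neither (i) nor (ii) holds. Then $G(t)=0$ by Thm.~\ref{thm:units}, and $E_i(t)=0$ for some $i<K$ by \eqref{equ:K3}. So $p$ divides $\lambda_1\cdots\lambda_{K-1}$. By Lemma~\ref{lem:res} the number of such primes is
$$O\big(N^3K^2\log K/\log x\big)=O(K^2\log^6x).$$

With our choice of $K$, each of the three bounds is $O(x^{2/3}\log^2x)$.
\end{proof}

\section{The first case of Fermat's Last Theorem}\label{sec:fermat}

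\subsection{Kummer's criterion}

We recall Kummer's argument in the form that we need.

\begin{lem}\label{lem:kummer}
Let $P\in\Z_{(p)}[X]$ with $P(1)\not\equiv0\pmod p$. Suppose that $P(\zeta)$ generates the $p$-th power of a fractional ideal of $\Q(\zeta)$. Then
$$B_{p-k}\,(DP/P)^{[k-1]}\equiv0\pmod p,\qquad k=3,5,\dots,p-2.$$
\end{lem}

\begin{proof}
Fix such a $k$. For a unit $\alpha=Q(\zeta)$ of the local ring $\Z_{(p)}[\zeta]$, let $\delta(\alpha)\in\F_p$ be the reduction of $(DQ/Q)^{[k-1]}$. This depends only on $Q$ modulo $\big(p,(X-1)^{p-1}\big)$, so it is well defined. The map $\delta$ is a homomorphism. It satisfies $\delta(\sigma_a\alpha)=a^k\delta(\alpha)$, where $\sigma_a\zeta=\zeta^a$. Since $k$ is odd and $k\ge3$, it kills real elements and roots of unity. Hence it kills all units of $\Z[\zeta]$ (see \cite[Prop.~1.5]{Was}).

Let $b>0$ be a primitive root modulo $p$. By Stickelberger's theorem \cite[\S6.2]{Was}, the element $\theta=\sum_{a=1}^{p-1}\lfloor ab/p\rfloor\sigma_a^{-1}$ annihilates the class group. So $P(\zeta)^\theta$ is a unit of $\Z[\zeta]$ times the $p$-th power of an element prime to $p$. Applying $\delta$ we get
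$$\delta\big(P(\zeta)\big)\sum_{a=1}^{p-1}\Big\lfloor\frac{ab}p\Big\rfloor a^{-k}=0.$$
For $m=p-k$, Voronoi's congruence \cite[Ch.~15, \S2]{IR} states that
$$(b^m-1)B_m\equiv m\,b^{m-1}\sum_{a=1}^{p-1}\Big\lfloor\frac{ab}p\Big\rfloor a^{m-1}\pmod p.$$
Since $a^{m-1}\equiv a^{-k}$ and $b^m\not\equiv1$, the lemma follows.
\end{proof}

\subsection{Totally ramified fields}

Thm.~\ref{thm:fermatIn} follows from Thm.~\ref{thm:main} and the next proposition. For $F=\Q(\zeta)$, compare \cite{Kol1}.

\begin{prop}\label{prop:fermat}
Let $p\ge5$ be totally ramified in a number field $F$ of degree $n$, where $p\nmid n$. Let $\fp$ be the prime of $F$ above $p$. If $u^p+v^p+w^p=0$ for some $u,v,w\in F$ which are units at $\fp$, then \eqref{equ:K} has a non-trivial solution.
\end{prop}

\begin{proof}
The residue field of $\fp$ is $\F_p$, so $u+v+w\equiv0\pmod\fp$. As $p\ne3$, the three numbers are not all congruent, and we may assume $u\not\equiv v$. Put $\beta=-v/u$ and let $t\in\F_p$ be its residue. Then $t\ne0,\pm1$, and
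\begin{equation}\label{equ:prod}
\prod_{j=0}^{p-1}(1-\beta\zeta^j)=1-\beta^p=(-w/u)^p .
\end{equation}
Let
$$P(X)=\frac{N_{F/\Q}(1-\beta X)}{N_{F/\Q}(1-\beta)}.$$
Since $\fp$ is the only prime above $p$, we have $P\in\Z_{(p)}[X]$ and
$$P\equiv\Big(\frac{1-tX}{1-t}\Big)^n\pmod p.$$
In particular $DP/P$ reduces to $n(1-c_t)$.

The number $P(\zeta)$ is the norm to $\Q(\zeta)$ of the element $\eta=(1-\beta\zeta)/(1-\beta)$ of $F\otimes_\Q\Q(\zeta)$. This algebra is a product of number fields. Let $\nu$ be a normalized discrete valuation of one of them. If $\nu$ lies above $p$, or if $\nu(\beta)<0$, then $\nu(\eta)=0$. In all other cases the factors on the left of \eqref{equ:prod} are $\nu$-integral. At most one of them is a non-unit, because the differences of distinct $p$-th roots of unity are $\nu$-units. So the valuation of each factor is divisible by $p$.

Thus $p\mid\nu(\eta)$ for every $\nu$, and $P(\zeta)$ generates the $p$-th power of a fractional ideal. Lemma~\ref{lem:kummer} now gives $n\,B_{p-k}\,c_t^{[k-1]}=0$ for $k=3,5,\dots,p-2$. Since $p\nmid n$, it follows from \eqref{equ:cphi} that $t$ solves \eqref{equ:K}.
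\end{proof}

\begin{rem}
Neither hypothesis on $F$ can be dropped from Thm.~\ref{thm:fermatIn}. The three cube roots of unity give a solution over $\Q(\sqrt{-3})$ for every $p\ge5$. The triple $(1,1,-2^{1/p})$ is a solution over $\Q(2^{1/p})$, and $p$ is totally ramified in this field whenever $p\nmid q_p(2)$.
\end{rem}

Gras \cite[Conj.~1.5]{Gras} has proposed a strong form of Fermat's Last Theorem which involves only the single factor $u+v\zeta$. Taking $P=u+vX$ in Lemma~\ref{lem:kummer}, we obtain the following toward its first case.

\begin{cor}
All but $O(x^{2/3}\log^2x)$ of the primes $p\le x$ have the following property. If $u,v\in\Z$, $p\nmid u+v$, and $u+v\zeta$ generates the $p$-th power of an ideal of $\Z[\zeta]$, then $p\mid uv(u-v)$.
\end{cor}

\subsection{An open problem}

Case (i) in the proof of Thm.~\ref{thm:main} accounts for only $O(\log^9x)$ primes. At every other exceptional prime in $(x,2x]$, each non-trivial solution is the reduction of one of $O(\log^6x)$ algebraic units. To improve the exponent $2/3$ it is therefore enough to treat these units one at a time, with bounds that are polynomial in the degree.

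\begin{prob}
Let $\tau\ne\pm1$ be an algebraic unit all of whose conjugates lie in the annulus $1/2<|z|<2$. Are there only finitely many primes $p$ for which a reduction of $\tau$ is a solution of \eqref{equ:K}?
\end{prob}

\end{document}
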